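\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{\bf Unequal activities in the Widom--Rowlinson model
on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Widom--Rowlinson model on $\Z^2$ with activities
$\lambda_+>\lambda_->0$. Its Gibbs measure is conjectured always to be
unique. We prove uniqueness if $\lambda_+\le12/5$, if $\lambda_+\ge7/2$, and
if $\lambda_-\le9/10$. The first range extends past the critical point seen
in simulations. A bounded region of activities remains open. There the
conjecture reduces to the bound $12/5$ for the onset of coexistence in the
symmetric model.
\end{abstract}

\section{Introduction and statement of results}

The Widom--Rowlinson model \cite{WR}, in the lattice form of Lebowitz and
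Gallavotti \cite{LG}, describes a mixture of two gases. Each site is vacant
or holds one particle, of type plus or minus, and unlike particles may not
be neighbours. If the two activities are equal and large, a plus-rich and a
minus-rich phase coexist. It is conjectured that on $\Z^d$ there is never
coexistence at unequal activities; see \cite[Section 8]{GHM} and \cite{HT}.
For the Ising model the corresponding fact follows from the Lee--Yang
theorem or the GHS inequality, but neither is available here.

Van den Berg and Steif \cite{BS} made a similar conjecture for the hard-core
model with different activities at even and odd sites, and H\"aggstr\"om
\cite{Hag} proved it on $\Z^2$. For the continuum Widom--Rowlinson model in
the plane, Dereudre and Houdebert \cite{DH} settle the question at large
activities.

We now define the model. A {\em configuration} is an element $\sigma$ of
$\{-1,0,1\}^{\Z^2}$ with $\sigma_x\sigma_y\ne-1$ for all neighbours $x,y$.
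Write $A^+$ and $A^-$ for its sets of plus and minus sites. A {\em Gibbs
measure} with activities $(\lambda_+,\lambda_-)$ is a law on configurations
with the following property: for finite $\Lambda$, given $\sigma$ outside
$\Lambda$, each compatible configuration in $\Lambda$ has probability
proportional to
$\lambda_+^{|A^+\cap\Lambda|}\lambda_-^{|A^-\cap\Lambda|}$.

The following facts are standard \cite{GHM,HT}. Plus and minus boundary
conditions yield a stochastically largest and a smallest Gibbs measure,
$\mu^+_{\lambda_+,\lambda_-}$ and $\mu^-_{\lambda_+,\lambda_-}$. These are
tail trivial, positively associated and invariant under the symmetries of
$\Z^2$. They increase with $\lambda_+$ and decrease with $\lambda_-$. Set
$\nu_\lambda:=\mu^+_{\lambda,\lambda}$.

The closest earlier work is that of Higuchi and Takei \cite{HT}. They prove
uniqueness on $\Z^2$ when the activities differ sufficiently, and also at
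any asymmetric perturbation of a symmetric point where there is
coexistence. Comparison with Bernoulli percolation gives such coexistence
for $\lambda>8p_c/(1-p_c)$, where $p_c>1/2$ is the critical probability for
site percolation. The usual uniqueness criteria deal with small activities.
These methods do not reach the neighbourhood of the critical point, which
simulations \cite{DS} place a little above $\lambda=2$.

\begin{theo}\label{main}
Let $\lambda_+>\lambda_->0$. The Gibbs measure on $\Z^2$ is unique in each
of the following cases:
\begin{enumerate}
\item[(i)] $\lambda_+\le12/5$;
\item[(ii)] $\lambda_+\ge7/2$;
\item[(iii)] $\lambda_-\le9/10$;
\item[(iv)] the model with both activities equal to $\lambda_+$ has more
than one Gibbs measure.
\end{enumerate}
\end{theo}

Case (iv) is a variant of the result of \cite{HT}. In Section \ref{secuni}
we use disagreement percolation, as in \cite{Hag}, to deduce Theorem
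\ref{main} from two results on a dependent AB percolation model. Let
$\sigma$ have law $\nu_\lambda$, and let $\Omega$ contain each site with
probability $p$, independently of $\sigma$ and of the other sites. Declare
an edge of $\Z^2$ {\em open} if one endpoint is in $A^-$ and the other is
in $A^-\cup\Omega$. Denote the set of open edges by $\eta_{\lambda,p}$.

\begin{theo}\label{thsad}
Let $\lambda>0$ and $p\in[1/2,1)$, and set $\rho:=(2(1-p))^{-1/2}$. If
\begin{equation}\label{cond}
\rho\le1+\frac1\lambda
\qquad\mbox{and}\qquad
\rho^2\le1+\frac1\lambda+\frac{1-p^2}{\rho^2},
\end{equation}
then almost surely $\eta_{\lambda,p}$ has no infinite cluster.
\end{theo}

One would like to argue that plus and minus paths cannot both percolate in
the plane. However, they can cross at a {\em saddle}, that is, a vacant site
whose four neighbours alternate in sign. In Section \ref{secsad} we lower
the probability of passing through a saddle to $1/2$, and compensate by
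opening other sites. The exchange is made one site at a time, as in the
comparisons of Hammersley \cite{Ham} and McDiarmid \cite{McD} for
independent percolation.

Our last result is proved in Section \ref{seccon} by a Peierls argument.
Call a set of sites {\em $2$-connected} if it is connected by steps of
$\ell^1$-length at most $2$.

\begin{theo}\label{thcon}
If $\lambda\ge7/2$, then $\nu_\lambda$-almost surely $A^-$ has no infinite
$2$-connected subset.
\end{theo}

\paragraph{Remarks.}
\begin{enumerate}
\item We fall short of the full conjecture on $\Z^2$. The region left open
is $12/5<\lambda_+<7/2$, $9/10<\lambda_-<\lambda_+$. By (iv), it would be
covered by a proof of coexistence in the symmetric model for all
$\lambda\in(12/5,7/2)$. The simulations indicate such coexistence, but we
have not proved it.
\item The model is isomorphic to the hard-core model on $\Z^2\times\{0,1\}$
with activity $\lambda_+$ at even and $\lambda_-$ at odd vertices. Theorem
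\ref{main} therefore extends the result of \cite{Hag} to this non-planar
graph, outside the same region.
\end{enumerate}

{\em Notation.} We write $q:=1-p$, $B_n:=[-n,n]^2$ and
$R_n:=[-n-10,n+10]\times[-n,n]$. A set of edges {\em crosses} $R_n$ if it
contains a path in $R_n$ joining the two short sides. The rotation of $R_n$
through a right angle is $R'_n$, and crossings of it are defined likewise.

\section{Uniqueness: proof of Theorem \ref{main}}\label{secuni}

Fix $\lambda_+>\lambda_->0$. In any Gibbs measure, given $A^-$, the sites
that are neither in $A^-$ nor adjacent to it are plus independently with
probability $\lambda_+/(1+\lambda_+)$. The same holds with the signs
exchanged.

\begin{lemm}\label{dom}
If $\lambda\in[\lambda_-,\lambda_+]$, then every Gibbs measure with
activities $(\lambda_+,\lambda_-)$ stochastically dominates $\nu_\lambda$.
\end{lemm}
\begin{proof}
Consider the activities
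$(\lambda^{1-s}\lambda_+^s,\lambda^{1-s}\lambda_-^s)$, with extreme
measures $\mu_s^\pm$. The pressure is convex in $s$, so it is
differentiable at some $s\in(0,1)$. At this $s$ the quantity
\[
\log(\lambda_+/\lambda)\,\mu(\sigma_0=1)
-\log(\lambda/\lambda_-)\,\mu(\sigma_0=-1)
\]
is the same for $\mu=\mu_s^+$ and $\mu=\mu_s^-$. The logarithms are
nonnegative and not both zero, and $\mu_s^+\succeq\mu_s^-$. Hence one of
$A^+,A^-$ has the same density, and therefore the same law, under the two
measures. By the observation before the lemma, $\mu_s^+=\mu_s^-$. Thus
$\mu^-_1\succeq\mu_s^-=\mu_s^+\succeq\mu_0^+=\nu_\lambda$.
\end{proof}

\begin{lemm}\label{dis}
Let $\lambda\in[\lambda_-,\lambda_+]$ and $p\ge\lambda_+/(1+\lambda_+)$. If
$\eta_{\lambda,p}$ almost surely has no infinite cluster, then the Gibbs
measure with activities $(\lambda_+,\lambda_-)$ is unique.
\end{lemm}
\begin{proof}
The model is a hard-core model on the bipartite graph with vertices
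$(x,\pm)$, in which $(x,+)$ is adjacent to $(y,-)$ when $\|x-y\|_1\le1$.
By the criterion of van den Berg \cite{vdB} (see also \cite{BS}), two Gibbs
measures coincide if independent samples from them almost surely have no
infinite path of vertices at which they disagree.

Consecutive vertices of such a path are occupied in different samples. So
the path alternates between minus particles of one sample and plus
particles of the other. The first set is stochastically dominated by $A^-$
under $\nu_\lambda$, by Lemma \ref{dom}, and the second by $\Omega$. The
two sets are independent. Hence a path of positive probability would give
an infinite cluster in $\eta_{\lambda,p}$ with positive probability.
\end{proof}

\begin{lemm}\label{cross}
Let $\eta$ be either $\eta_{\lambda,p}$, with $0<p<1$, or the set of edges
joining two plus sites under $\nu_\lambda$. If $\eta$ has an infinite
cluster with positive probability, then the probabilities that it crosses
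$R_n$ and that it crosses $R'_n$ tend to $1$.
\end{lemm}
\begin{proof}
By ergodicity, an infinite cluster exists almost surely. Given the rest of
$A^-$, the odds that $x\in A^-$ lie between $\lambda(1+\lambda)^{-5}$ and
$\lambda$, and similarly for $A^+$. The clusters of $\eta$ thus correspond
to those of a stationary site percolation with finite energy on a periodic
graph. (For $\eta_{\lambda,p}$, take two vertices above each site,
recording membership of $A^-$ and of $\Omega$.) By the Burton--Keane
argument \cite{BK}, the infinite cluster is unique.

Let $\varepsilon_k$ be the probability that the infinite cluster misses
$B_k$. By positive association and symmetry (the square-root trick
\cite{Grimm}), for $n>k$ the box $B_k$ is joined within $B_n$ to a given
side of $B_n$ with probability at least $1-\varepsilon_k^{1/4}$. Translating
by $(\pm10,0)$, we see that with probability at least
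$1-2\varepsilon_k^{1/4}$ there are paths in $R_n$ from $B_{k+10}$ to both
short sides. By uniqueness, the probability that two such paths exist but
are not joined within $B_n$ tends to zero as $n\to\infty$. Now let
$k\to\infty$. The statement for $R_n'$ follows by rotation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Theorems \ref{thsad} and
\ref{thcon}]
In each case we check the hypothesis of Lemma \ref{dis}.

(i) Take $\lambda=\lambda_+$ and $p=12/17$. Then $\rho^2=1.7$, while
$1+1/\lambda>1.416$ and $(1-p^2)/\rho^2>0.295$. So (\ref{cond}) holds.

(ii) Take $\lambda=\lambda_+$ and $p=\lambda/(1+\lambda)$. The minus sites
of a cluster of $\eta_{\lambda,p}$ form a $2$-connected set, so Theorem
\ref{thcon} applies.

(iii) By (ii) we may assume $\lambda_+<7/2$. Take $\lambda=\lambda_-$ and
$p=7/9$. Then $\rho^2=2.25$, while $1+1/\lambda>2.11$ and
$(1-p^2)/\rho^2>0.17$. Again (\ref{cond}) holds.

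(iv) Take $\lambda$ and $p$ as in (ii). In the symmetric model,
non-uniqueness implies that the plus sites percolate under $\nu_\lambda$
\cite[Theorem 8.13]{GHM}. By Lemma \ref{cross}, they cross $R'_n$ with
probability tending to $1$. No edge of $\eta_{\lambda,p}$ touches a plus
site, so the probability that $\eta_{\lambda,p}$ crosses $R_n$ tends to
$0$. By Lemma \ref{cross} again, it has no infinite cluster.
\end{proof}

\section{Saddles: proof of Theorem \ref{thsad}}\label{secsad}

Throughout this section we assume (\ref{cond}), and $\sigma$ has law
$\nu_\lambda$. Note that $\rho\ge1$ and $q\rho^2=1/2$.

Let $x$ be a neighbour of $u$, and let $v=2x-u$ be the next site in the
same direction. The two neighbours of $x$ other than $u$ and $v$ are its
{\em flanks} relative to $u$; they are diagonal neighbours of $u$. We call
$x$ a {\em gate of $u$} if both flanks are minus and neither $x$ nor $v$ is
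minus. This does not depend on $\sigma_u$. A gate of $u$ can be a gate of
no other site except $v$.

Given a finite set $U$ of sites, define for $x\notin A^-$
\[
c_x:=q\prod_{u\in U:\ x\ {\rm is\ a\ gate\ of}\ u}
\rho\,{\bf 1}\{\sigma_u=1\}.
\]
Then $c_x\le1/2$, and $c_x$ depends only on $\sigma$ at $x$ and its
neighbours. Let $(\xi_x)$ be independent uniform variables on $[0,1]$,
independent of $\sigma$. Call $x\notin A^-$ {\em closed} if $\xi_x<c_x$,
and {\em open} otherwise. Let $\eta^U$ consist of the edges that join a
minus site to a minus site or an open site. Then $\eta^\emptyset$ has the
law of $\eta_{\lambda,p}$.

\begin{lemm}\label{swap}
If $u\in B_{n+1}\setminus U$, then $\eta^{U\cup\{u\}}$ is at least as
likely as $\eta^U$ to cross $R_n$.
\end{lemm}
\begin{proof}
Say $R_n$ is {\em blocked} if it is not crossed. Adding $u$ to $U$ changes
$c_x$ only at the gates of $u$. It multiplies $c_x$ by $\rho$ if
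$\sigma_u=1$, and by $0$ otherwise. So blocking can become more likely only
for configurations $\sigma$ in which $u$ is plus and has a gate.

With each such $\sigma$ we associate some variants. Let $\sigma^0$ be
obtained by vacating $u$. If $u$ has two or more gates, then at least three
of its diagonal neighbours are minus, so all four of its neighbours are
vacant. In this case let $\sigma^-$ be obtained by making $u$ minus. Also
call a neighbour $y$ of $u$ {\em full} if its three other neighbours are
minus, and for such $y$ let $\sigma^y$ be obtained by vacating $u$ and
making $y$ minus. Given the configuration away from $u$ and its neighbours,
the probabilities of $\sigma^0,\sigma^-,\sigma^y$ relative to that of
$\sigma$ are $1/\lambda,1,1$ respectively. Each variant determines $\sigma$,
and $u$ has the same gates in all of them.

Condition on $\xi_y$ for every $y$ that is not a gate of $u$. Let
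$\Delta(\cdot)$ be the increase in the conditional probability of blocking
when $u$ is added to $U$. Then $\Delta\le0$ for each variant, and it
suffices to prove that
\begin{equation}\label{goal}
\Delta(\sigma)+\lambda^{-1}\Delta(\sigma^0)+\Delta(\sigma^-)
+\sum_y\Delta(\sigma^y)\le0,
\end{equation}
omitting variants that are not defined.

Regard edges outside $R_n$ as absent. Consider the unit faces in the
vertical strip spanned by $R_n$, two adjacent faces being joined when the
edge between them is absent. By planar duality, $R_n$ is blocked exactly
when the faces above $R_n$ are joined to those below it.

Take the configuration $\sigma$ with all gates of $u$ open. If $R_n$ is
blocked even then, $\Delta(\sigma)=0$ and we are done. Otherwise there are
distinct dual components $H^\uparrow$ and $H^\downarrow$ containing the
faces above and below $R_n$. No edge at $u$ is present, so the four faces
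at $u$ lie in one component $H$. For a gate $x$, the edge from $x$ to
$2x-u$ is absent, so the two faces beside it lie in one component $H_x$.
Closing $x$ merges $H_x$ with $H$ and has no other effect on the
components.

Let $\beta$ be the conditional probability of blocking in $\sigma$ before
$u$ is added to $U$. It is the same for $\sigma^0$, so
$\Delta(\sigma^0)=-\beta$. We use the fact that multiplying the
probabilities of independent events by $\rho$ multiplies the probability of
their union by at most $\rho$.

Suppose first that $H$ is one of $H^\uparrow,H^\downarrow$. Then blocking
occurs exactly when some gate in a certain set is closed. Hence
$\Delta(\sigma)\le(\rho-1)\beta$, and (\ref{goal}) follows from the first
inequality of (\ref{cond}).

Suppose instead that $H$ is neither. Set $S:=\{x:H_x=H^\uparrow\}$ and
$T:=\{x:H_x=H^\downarrow\}$. These sets of gates are disjoint, and blocking
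occurs exactly when both contain a closed gate. We may assume both are
nonempty, so that $\sigma^-$ is defined. Now
$\Delta(\sigma)\le(\rho^2-1)\beta$. By the second inequality of
(\ref{cond}), it is enough to find a variant other than $\sigma^0$ with
\begin{equation}\label{gain}
-\Delta\ge(1-p^2)\rho^{-2}\beta.
\end{equation}

If some full neighbour $y$ is open in $\sigma$, then $\sigma^y$ has the
same edges as $\sigma^0$, except possibly for the dangling edge $yu$. Hence
$\Delta(\sigma^y)=-\beta$, which gives (\ref{gain}).

Assume finally that all full neighbours are closed in $\sigma$. We compare
$\sigma^-$ with $\sigma$; the value of $c_y$ can differ only at neighbours
$y$ of $u$. These are of three kinds.
\begin{itemize}
\item A gate of $u$ is a gate of no other site in $\sigma^-$. So it has
$c_y=q$ before $u$ is added to $U$, and $c_y=0$ afterwards.
\item A full neighbour has $c_y\le q$ in $\sigma$ and $c_y=q$ in
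$\sigma^-$, so it remains closed.
\item Any other neighbour has exactly one minus flank. It has $c_y=q$ in
$\sigma$ and $c_y\in\{0,q\}$ in $\sigma^-$.
\end{itemize}
Thus, with all gates open, every edge present in $\sigma$ is present in
$\sigma^-$. In particular, $R_n$ is not blocked in $\sigma^-$ once $u$ has
been added to $U$. Moreover, each new edge is incident to $u$, or to a
neighbour of $u$ that was closed in $\sigma$. Both faces beside such an
edge are in $H$. So $H^\uparrow$ and $H^\downarrow$ remain connected sets
of faces in $\sigma^-$.

The four faces at a closed site are joined to one another. It follows that
$R_n$ is blocked in $\sigma^-$ if there are closed gates $x\in S$ and
$x'\in T$ which either lie in perpendicular directions from $u$, or are
opposite with a third neighbour of $u$ also closed.

Let $\beta_0$ be the probability that both $S$ and $T$ contain a closed
gate when gates are closed independently with probability $q$. In $\sigma$
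each gate has $c_x\le\rho q$ before $u$ is added, so
$\beta\le\rho^2\beta_0$. On the event defining $\beta_0$, the above
condition for blocking fails only if $u$ has four gates and the closed ones
form exactly one opposite pair, meeting both $S$ and $T$. For each such
pair this has probability $p^2q^2$. If there is one such pair, then
$\beta_0\ge q^2$. If there are two, then $|S|=|T|=2$ and
$\beta_0=q^2(1+p)^2\ge2q^2$. In all cases failure has probability at most
$p^2\beta_0$. Hence $-\Delta(\sigma^-)\ge(1-p^2)\beta_0$, which gives
(\ref{gain}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsad}]
Suppose $\eta_{\lambda,p}$ has an infinite cluster with positive
probability. Take $U=B_{n+1}\cap\Z^2$. By Lemmas \ref{cross} and
\ref{swap}, $\eta^U$ crosses $R_n$ with probability tending to $1$.

Define $\zeta^U$ in the same way as $\eta^U$, from the same $\sigma$, but
with the roles of plus and minus exchanged and with $1-\xi_x$ in place of
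$\xi_x$. Since $\nu_\lambda$ dominates its image under sign reversal, $A^+$
stochastically dominates $A^-$. So $\zeta^\emptyset$ crosses $R'_n$ with
probability tending to $1$. The proof of Lemma \ref{swap} used only the
Gibbs property at equal activities, so $\zeta^U$ also crosses $R_n'$ with
probability tending to $1$.

Suppose both crossings occur. The two paths have no common edge, so they
cross transversally at some site $x\in B_n$. This site is equal or adjacent
to a site of each sign, so it is vacant. It is therefore a saddle, and it
is open for both $\eta^U$ and $\zeta^U$. But its four neighbours are in
$U$, so in both models it is closed with threshold $q\rho^2=1/2$. This
forces $\xi_x=1/2$, which has probability zero. The two crossing
probabilities thus sum to at most $1$, a contradiction.
\end{proof}

\section{Contours: proof of Theorem \ref{thcon}}\label{seccon}

In this section $\lambda\ge7/2$ and $p=\lambda/(1+\lambda)\ge7/9$. Let
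$\nu$ be the measure with activities $(\lambda,\lambda)$ in a finite box
containing the origin, with plus sites outside the box. Set
\[
\kappa:=0.61,\quad \tau:=5/3,\quad b:=1+\kappa^2p,\quad
\Phi:=\tau+p+pb/\tau,\quad \theta:=q\Phi(1+p/\tau).
\]
At $p=7/9$ we have $\Phi<3.047$ and $\theta<0.994$. On $[7/9,1)$ the
logarithmic derivative of $q$ is at most $-9/2$, and those of $\Phi$ and
$1+p/\tau$ are less than $1$. Hence $\theta<1$ throughout.

Suppose the origin is minus, and let $C$ be the maximal $2$-connected set
of minus sites containing it. The edges with an endpoint in $C$ form a
connected plane graph $G$, whose vertices outside $C$ are vacant. Let
$\gamma$ be the walk round the unbounded face of $G$, keeping that face on
its left. Let $u_0$ be the lexicographically last site of $C$, and start
and end $\gamma$ at the leaf $u_0+(1,0)$. Write $Z$ for the set of vacant
sites on $\gamma$, and $K$ for the set of sites of $C$ on $\gamma$.

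The walk always takes the leftmost available edge, so it turns left at each
site of $K$. It never turns left at a site of $Z$, since it would then have
a bounded unit face on its left. Each visit to $Z$ is therefore {\em
straight}, {\em right} or {\em backward}, these options being tried in that
order. A site of $Z$ is visited only once, unless it has two straight
visits along the same pair of edges. Between consecutive visits to $Z$ the
walk passes through one or two sites of $K$, again because no unit face
lies on its left. We call this passage a {\em move}, and a {\em long move}
in the second case.

Let $n_s,n_b,n_\ell$ be the numbers of straight visits, backward visits and
long moves. The total turning of $\gamma$ is one clockwise revolution, a
backward visit counting as two right turns. This gives
\begin{equation}\label{turn}
n_b-n_s-n_\ell=4.
\end{equation}
Let $s(\gamma)$ be the number of sites of $Z$ that have a straight visit.

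\begin{lemm}\label{weight}
The $\nu$-probability that the origin is minus and yields a given walk
$\gamma$ is at most $w(\gamma):=q^{|Z|}p^{|K|}b^{s(\gamma)}$.
\end{lemm}
\begin{proof}
Let $I$ be the set of sites that are neither in $Z$ nor inside the
unbounded face of $G$. It is determined by $\gamma$, it contains $C$, and
all its neighbours are in $I\cup Z$. By maximality of $C$, every minus
neighbour of $Z$ is in $C$.

Let $T$ be the set of plus sites of $I$ that are adjacent to $Z$. Suppose
$t\in T$ is adjacent to $x\in Z$. The segment $xt$ then lies in a bounded
face of $G$. So $x$ has a single visit, which is straight and has $t$ on
its right. The two neighbours of $t$ in the directions perpendicular to
$xt$ are thus adjacent to $K$.

Let $D$ be the set of sites outside $Z$ that are adjacent to both $T$ and
$K$. These sites are vacant. By the previous paragraph, if $t\in T$ has
$k(t)$ neighbours in $Z$, then it has at least $\min(2,4-k(t))$ neighbours
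in $D$.

Fix $\gamma$ and $T$. Reverse the signs in $I$, except on the clusters of
occupied sites that meet $T$. This map is injective and preserves
probability. In the image, $Z$ and $D$ are vacant, $K\cup T$ is plus, and
the event $E$ holds that no site in or adjacent to $Z$ is minus. Given $E$
and the configuration off $Z$, the sites of $Z$ are independently vacant
with probability $q$. Hence
\begin{equation}\label{flip}
\nu(\gamma,T)\le q^{|Z|}\,
\nu(E,\ K\cup T\mbox{ plus},\ D\mbox{ vacant}).
\end{equation}

We remove the conditions on $D$ one at a time. Let $z\in D$ have $j$
neighbours in $T$. Given a configuration in the event on the right of
(\ref{flip}), turn all minus clusters adjacent to $z$ into plus clusters,
and put a plus at $z$. This preserves the other conditions and multiplies
the probability by $\lambda$. Since $z$ has at least $j+1$ neighbours in
$K\cup T$, each image has at most $2^{3-j}$ preimages. So the condition
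that $z$ be vacant contributes a factor of at most
$2^{3-j}/(2^{3-j}+\lambda)$. For $j=1,2,3$ this is at most
$8/15,\,4/11,\,2/9$ respectively, and hence at most $\kappa^j$.

On $E$, each site of $K\cup T$ is plus with conditional probability at most
$p$, given all other sites. Therefore
\[
\nu(\gamma,T)\le q^{|Z|}p^{|K|}
\prod_{t\in T}p\,\kappa^{\min(2,4-k(t))}.
\]
For $1\le k\le4$ we have
$1+p\kappa^{\min(2,4-k)}\le1+kp\kappa^2\le b^k$. The numbers $k(t)$, summed
over all sites $t$ that could belong to $T$, total at most $s(\gamma)$.
Summing over $T$ completes the proof.
\end{proof}

\begin{lemm}\label{count}
For each $u_0$ and $m$, the sum of $w(\gamma)$ over the possible walks with
this $u_0$ and with $|Z|=m$ is at most $\theta^m$.
\end{lemm}
\begin{proof}
We assign factors along $\gamma$. Each site of $Z$ receives $q/\theta$ at
its first visit, together with $b$ if that visit is straight. Each site of
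$K\setminus\{u_0\}$ receives $p$ when first reached. In addition, each
backward visit receives $\tau$, and each straight visit and each long move
receives $1/\tau$. By (\ref{turn}), the product of all the factors is at
least $\theta^{-|Z|}w(\gamma)$.

Divide the walk into stages, each consisting of a visit to $Z$ and the
following move. The factor of the site entered on leaving $Z$ is counted
with the visit. It suffices to show that, whatever the earlier stages, the
factors of the possible next stages sum to at most $1$.

Consider a first visit, leaving aside the factor $q/\theta$. If neither the
site ahead nor the site on the right is already known to be in $K$, the
three options total at most $pb/\tau+p+\tau=\Phi$. If the site ahead is
known to be in $K$, the visit must be straight, and the factor is $b/\tau$.
If only the site on the right is known to be in $K$, the visit is not
backward, and the total is at most $pb/\tau+1$. In all cases the total is
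at most $\Phi$. A second visit is forced, and has factor $1/\tau$.

The two options for the move total at most $1+p/\tau$. Indeed, if the
second site of a long move is already known to be in $K$, then that move is
forced and has factor $1/\tau$.

The total for a stage is therefore at most $(q/\theta)\Phi(1+p/\tau)=1$
for a first visit, and at most $\tau^{-1}(1+p/\tau)\le24/25$ for a second
visit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcon}]
Successively visited sites of $Z$ are at $\ell^\infty$-distance $1$, and
$Z$ extends beyond $C$ in each of the four coordinate directions. Hence
$|Z|=m$ implies $C\subset B_m$, which leaves at most $(2m+1)^2$ choices for
$u_0$. By Lemmas \ref{weight} and \ref{count},
\[
\nu(\sigma_0=-1,\ C\not\subset B_r)\le\sum_{m>r}(2m+1)^2\theta^m .
\]
This event depends on finitely many sites, so letting the box increase to
$\Z^2$ gives the same bound for $\nu_\lambda$. The right side tends to zero
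as $r\to\infty$. The result follows by translation invariance.
\end{proof}

\end{document}
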